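\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\pow}{\mathsf{pow}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\T}{\overline{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The hardest graph to infect in\\ heavy-tailed First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bursty spreading on a network is often modelled by First Passage Percolation (the SI model) with power law passage times, $\P(\xi>t)=1\wedge t^{-\alpha}$. For $\alpha\in(1/2,1)$, Medvedev and Pete proved that the expected time to infect $k$ vertices of a graph is either infinite or $O(k^{1/\alpha})$, and left open which graph is the hardest to infect. We prove that it is the cycle, for every $k$. We find all cases of equality and give the optimal constant in their bound in closed form. If the infection always has $d$ ways to proceed and $\alpha\in(1/d,1)$, the hardest graph is the spider with $d$ legs for all large $k$, although for large $d$ this fails for some $k$. Finally, the spider is asymptotically the hardest for every passage time distribution with infinite mean, with no regularity assumption on the tail.
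\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

Let $G$ be a finite connected simple graph with root $s$, whose edges carry i.i.d.\ weights distributed as $\xi\geq0$. In the \emph{SI model}, or \emph{First Passage Percolation}, a vertex is infected at the time given by its weighted distance from $s$. We write $T_k=T_k(G)$ for the first time at which at least $k$ vertices, including $s$, are infected. The basic example of bursty weights is the power law $\pow(\alpha)$, given by $\P(\xi>t)=1\wedge t^{-\alpha}$.

When $\E\xi=\infty$, one edge can hold up the whole process for a time of infinite mean. Medvedev and Pete \cite{MP} located these bottlenecks. Let $\kappa_d(G,s)$ be the smallest possible size of the component of $s$ after at most $d-1$ edges are deleted, and put $\kappa=\kappa_2$. Their main theorem says that, for $\pow(\alpha)$ weights with $\alpha\in(1/2,1)$,
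\begin{equation}\label{e.MP}
\E T_k\leq Ck^{1/\alpha}\quad\text{for }k\leq\kappa(G,s),\qquad \E T_k=\infty\quad\text{for }k>\kappa(G,s).
\end{equation}
They also outline an extension of the upper bound to $\alpha\in(1/d,1)$ and $k\leq\kappa_d(G,s)$. The constant comes from an auxiliary process in which one edge stays active forever. The cycle and the star both attain the order $k^{1/\alpha}$, and whether either is the hardest graph to infect is left open in \cite[Section 1.2]{MP}.

We know of no later improvement of \eqref{e.MP}. Extremal networks have been found for a Markovian model, the Bass model, by Fibich and Levin \cite{FL}. Edge cuts are known to govern the moments of passage times on particular graphs; see Cox and Durrett \cite{CD} for the square lattice, and Dey and Kim \cite{DK} for spread-out line graphs.

\subsection{Results and outline}

Our first result solves the extremal problem behind \eqref{e.MP}. Let $C_k$ be the cycle on $k$ vertices.

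\begin{theorem}\label{t.cycle}
Consider $\pow(\alpha)$ weights with $\alpha\in(1/2,1]$.
\begin{itemize}
\item[{\bf (1)}] If $3\leq k\leq\kappa(G,s)$, then
$$\E T_k(G)\leq \E T_k(C_k).$$
Equality holds if and only if every vertex within graph distance $k-2$ of $s$ has degree $2$.
\item[{\bf (2)}] For $\alpha<1$, the smallest $C$ with which \eqref{e.MP} holds for all $G$, $s$ and $k$ is
$$c_\alpha=\frac{\Gamma(1-\alpha)^{1/\alpha}\,\cot(\pi\alpha/2)}{\Gamma(1/\alpha)\,|\sin(\pi/\alpha)|}.$$
\end{itemize}
\end{theorem}

For example, $c_{0.8}\approx3.41$, whereas the asymptotic constant for the star is $\Gamma(2-1/\alpha)\approx1.23$.

For $d\geq2$, let $\GC_{d,k}$ be the class of rooted graphs with $\kappa_d(G,s)\geq k$. The \emph{spider} $\Sp_d$ consists of $d$ infinite paths, its \emph{legs}, joined at the root. Cutting the legs at length $k$ gives a member of $\GC_{d,k}$ with the same $T_k$. Note that $T_k(\Sp_2)$ has the law of $T_k(C_k)$. With the Mittag-Leffler function $E_\alpha(z)=\sum_{j\geq0}z^j/\Gamma(1+\alpha j)$, put
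$$c_{\alpha,d}=\frac{\Gamma(1-\alpha)^{1/\alpha}}{\Gamma(1+1/\alpha)}\int_0^\infty E_\alpha(-t^\alpha)^d\,dt .$$

\begin{theorem}\label{t.spider}
Consider $\pow(\alpha)$ weights with $\alpha\in(1/d,1)$.
\begin{itemize}
\item[{\bf (1)}] There is $k_0=k_0(\alpha,d)$ such that, for all $k\geq k_0$ and $(G,s)\in\GC_{d,k}$,
$$\E T_k(G)\leq\E T_k(\Sp_d)\leq c_{\alpha,d}\,(k+d-2)^{1/\alpha}.$$
Moreover, $\E T_k(\Sp_d)\sim c_{\alpha,d}\,k^{1/\alpha}$ as $k\to\infty$.
\item[{\bf (2)}] For fixed $\alpha$ and all large $d$, there are $k$ and $(G,s)\in\GC_{d,k}$ with $\E T_k(G)>\E T_k(\Sp_d)$.
\end{itemize}
\end{theorem}

To first order, the power law plays no role.

\begin{theorem}\label{t.general}
Let $\xi\geq0$ have any distribution with $\E\xi=\infty$ and $\E\min\{\xi_1,\dots,\xi_d\}<\infty$, where the $\xi_i$ are independent copies of $\xi$. Then the supremum below is finite, and
$$\sup_{(G,s)\in\GC_{d,k}}\E T_k(G)\sim\E T_k(\Sp_d)\qquad\text{as }k\to\infty.$$
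If $\P(\xi>t)\sim t^{-\alpha}$ with $\alpha\in(1/d,1)$, both sides are asymptotic to $c_{\alpha,d}\,k^{1/\alpha}$.
\end{theorem}

Without the second moment hypothesis, the one on the minimum, both sides are infinite. If $d$ is the least integer satisfying it, then $\E T_k=\infty$ for $k>\kappa_d(G,s)$, since one of at most $d-1$ given edges must be crossed. So $\GC_{d,k}$ is then exactly the class on which $\E T_k$ is finite.

The common difficulty is that two active edges may lead to the same vertex. When one of them gets there, the time spent on the other is lost, which never happens on the spider. Section~\ref{s.two} studies the spider and the cycle, and proves a superadditivity inequality for the cycle. Section~\ref{s.determ} derives Theorem~\ref{t.cycle} from it by a block decomposition, and proves Theorem~\ref{t.general}. Section~\ref{s.higher} proves Theorem~\ref{t.spider} by estimating the effect of each lost edge. All our upper bounds use variants of the delayed process of \cite{MP}.

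\subsection{Extensions and open questions}

The hypotheses above matter. In a chain of $4$-cycles glued at opposite vertices and rooted at one end, the $k$ vertices nearest to the root reach distance about $2k/3$, against $k/2$ on the cycle. Hence Theorem~\ref{t.cycle} cannot be upgraded to stochastic domination, and Theorem~\ref{t.general} fails for $\xi\equiv1$. Theorem~\ref{t.cycle} also needs $G$ to be simple. For $\alpha=1$, a path of two doubled edges has $\E T_3=4$, while the computations in Subsection~\ref{ss.cycle} give $\E T_3(C_3)=1+4\log2<4$.

Two questions remain. For which $d\geq3$ is the spider the hardest graph for every $k$? And is it exactly the hardest for large $k$ under the hypotheses of Theorem~\ref{t.general}?

\subsection{Notation}

A \emph{cluster} is a connected vertex set $A$ containing $s$. Its edge boundary is $\partial A$. The \emph{head} of an edge of $\partial A$ is its endpoint outside $A$, and the heads are the \emph{neighbours} of $A$. Thus $(G,s)\in\GC_{d,k}$ means that
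\begin{equation}\label{e.cut}
|\partial A|\geq d\quad\text{for every cluster $A$ with }|A|<k.
\end{equation}
We write $\Fb(t)=\P(\xi>t)$, $S_n=\xi_1+\dots+\xi_n$, $\beta=1/\alpha$ and $\gamma=\beta-1$.

We use the following classical facts \cite[Sections XIII.6, XIII.8]{Feller}. For $\pow(\alpha)$ weights with $\alpha<1$, $S_n/n^\beta$ converges in law to the stable variable $Y$ with $\E e^{-\lambda Y}=\exp(-\Gamma(1-\alpha)\lambda^\alpha)$. Its law is continuous, with support $[0,\infty)$. The variable $W=\Gamma(1-\alpha)Y^{-\alpha}$ satisfies $\E e^{-uW}=E_\alpha(-u)$.

\section{Two basic examples}\label{s.two}

\subsection{Spreading on a spider}

Given $x_1,\dots,x_n\geq0$, start with $d$ loads equal to zero and add the $x_i$ in order, each to a currently smallest load. This is Graham's list scheduling \cite{Graham}. Let $L(x_1,\dots,x_n)$ be the smallest load at the end, and put $f_n=\E L(\xi_1,\dots,\xi_n)$.

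On $\Sp_d$, list the weights in the order in which the infection enters their edges. They are i.i.d., and each belongs to a leg whose previously listed weights have the smallest sum. Hence
$$T_k(\Sp_d)\stackrel{d}{=}L(\xi_1,\dots,\xi_{k+d-2}),\qquad \E T_k(\Sp_d)=f_{k+d-2}.$$

\begin{lemma}\label{l.L}
The function $L$ is homogeneous of degree one, and nondecreasing and $1$-Lipschitz in each variable. For any weight distribution, $f_n/\binom nd$ is nonincreasing in $n\geq d$, and $f_d=\E\min\{\xi_1,\dots,\xi_d\}$.
\end{lemma}

\begin{proof}
As in the Kiefer--Wolfowitz recursion \cite{KW}, the update of the sorted load vector is monotone in the vector and in the new term, and it commutes with adding a constant to all loads. This gives the first sentence. Note that deleting a term is the same as setting it to zero.

Let $\ell=L(x)$, let $t_i\leq\ell$ be the load to which $x_i$ is added, and put $x_i'=x_i\wedge(\ell-t_i)$. By induction, the loads for $x'$ are those for $x$ truncated at $\ell$. So $L(x')=\ell$ and $\sum x_i'=d\ell$. Deleting the $i$th term from $x'$, and hence also from $x$, leaves a value of $L$ at least $\ell-x_i'$. Summing over $i$ and taking expectations gives $nf_{n-1}\geq(n-d)f_n$.
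\end{proof}

\begin{proposition}\label{p.const}
For $\pow(\alpha)$ weights with $\alpha\in(1/d,1)$, we have $f_n\leq c_{\alpha,d}\,n^\beta$ for all $n$, and $f_n\sim c_{\alpha,d}\,n^\beta$. Moreover $c_{\alpha,2}=c_\alpha$.
\end{proposition}

\begin{proof}
We use the Poisson representation of order statistics, as in \cite{LWZ}. Let $\Pi_1<\Pi_2<\cdots$ be the points of a rate one Poisson process, carrying independent uniform labels. Let $\ell_n$ be the value of $L$ on $\Pi_1^{-\beta},\dots,\Pi_n^{-\beta}$, listed in the order of their labels. By Lemma~\ref{l.L}, $\ell_n$ increases to a limit $\ell_\infty\leq\sum_{i\geq d}\Pi_i^{-\beta}$. This has finite mean, as $1<\beta<d$.

In the same order, the ratios $(\Pi_{n+1}/\Pi_i)^\beta$, $i\leq n$, are i.i.d.\ $\pow(\alpha)$ and independent of $\Pi_{n+1}$. Thus $\E\ell_n=f_n\,\E\Pi_{n+1}^{-\beta}$ for $n\geq d$, while $f_n=0$ for $n<d$. We have $\E\Pi_{n+1}^{-\beta}\sim n^{-\beta}$, and Jensen's inequality gives $\E\Pi_{n+1}^{-\beta}\geq(\E\Pi_{n+1}^{-1})^\beta=n^{-\beta}$. This proves both estimates with the constant $\E\ell_\infty$. It also shows that $T_k(\Sp_d)/k^\beta\to\ell_\infty$ in law.

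On the other hand, the number of vertices of one leg infected by time $t$, divided by $t^\alpha$, converges in law to $Y^{-\alpha}$. So $\ell_\infty$ has the law of $\Gamma(1-\alpha)^\beta(W_1+\dots+W_d)^{-\beta}$, with independent copies $W_i$ of $W$. Since $\int_0^\infty e^{-t^\alpha w}dt=\Gamma(1+\beta)w^{-\beta}$, we get $\E\ell_\infty=c_{\alpha,d}$.

The Laplace transform of $E_\alpha(-t^\alpha)$ is $z^{\alpha-1}/(1+z^\alpha)$. Put $\theta=\pi\alpha/2$. For $d=2$, Plancherel's theorem and the substitution $x=|z|^\alpha$ on the imaginary axis give
$$\int_0^\infty E_\alpha(-t^\alpha)^2dt=\frac\beta\pi\int_0^\infty\frac{x^{-\gamma}\,dx}{1+2x\cos\theta+x^2}=\frac{\beta\sin\gamma\theta}{\sin\gamma\pi\,\sin\theta}.$$
As $\gamma\theta=\pi/2-\theta$, this yields $c_{\alpha,2}=c_\alpha$.
\end{proof}

\subsection{Spreading on a cycle}\label{ss.cycle}

In this subsection $d=2$ and the weights are $\pow(\alpha)$ with $\alpha\in(1/2,1]$, so $0\leq\gamma<1$. We show that infecting two cycles one after the other is faster than infecting a single cycle with the same number of non-root vertices.

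\begin{proposition}\label{p.super}
For all $a\geq3$ and $b\geq2$, we have $f_a+f_b<f_{a+b-1}$.
\end{proposition}

The time needed to infect a cycle with consecutive weights $x_1,\dots,x_n$ is
$$\tau(x_1,\dots,x_n)=\max_j\,\min\{x_1+\dots+x_j,\ x_{j+1}+\dots+x_n\},$$
and $f_n=\E\tau(\xi_1,\dots,\xi_n)$. In particular $f_2=2/(1-\gamma)$. The total effect of inserting an edge of weight $1$, over all $n+1$ positions, is
$$\sigma_n=\sum_{i=0}^n\E\big[\tau(\xi_1,\dots,\xi_i,1,\xi_{i+1},\dots,\xi_n)-\tau(\xi_1,\dots,\xi_n)\big]\in[0,n+1].$$
The minimum of $n+1$ weights has mean $(n+1)/(n-\gamma)$. Dividing all the weights by it leaves a $1$ in a uniform position and $n$ i.i.d.\ $\pow(\alpha)$ variables, all independent of the minimum. Therefore
\begin{equation}\label{e.rec}
(n-\gamma)f_{n+1}=(n+1)f_n+\sigma_n.
\end{equation}

\begin{lemma}\label{l.sigma}
Let $\eta=3-4\log2<0.228$. Then $2-2\eta\leq\sigma_2\leq2$, and
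$$\sigma_3>2.238,\quad\sigma_4>2.31,\quad\sigma_5>2.43,\quad\sigma_6>2.75,\quad\sigma_n\geq\tfrac{n+1}2\log2>2.77\ \text{ for }n\geq7.$$
\end{lemma}

\begin{proof}
Write $\xi_i=\zeta_i^\beta$, where the $\zeta_i$ are $\pow(1)$, so that the $1/\zeta_i$ are uniform on $(0,1)$. Checking the three positions gives $\sigma_2=2\E(1\wedge|\xi_1-\xi_2|)$. This is at most $2$, and at least
$$2\E(1\wedge|\zeta_1-\zeta_2|)=4\int_0^1\log(1+u)\,du=2-2\eta.$$

Let $n\geq3$. Almost surely there is a unique $J$ such that the sums $S^-=S_{J-1}$ and $S^+=S_n-S_J$ satisfy $X:=|S^--S^+|<\xi_J$. Then $\tau=\max\{S^-,S^+\}$. Let $H$ be the number of terms in the larger sum.

Insert the unit edge on one side of edge $J$, and consider the endpoint of edge $J$ on that side. At each of the $H+1$ positions on the larger side, $\tau$ grows by at least $1\wedge(\xi_J-X)$. At each of the other $n-H$ positions, it grows by at least $(1-X)_+$. Averaging over $\xi_J$ gives $\sigma_n\geq\E\Theta$, where
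$$\Theta=(H+1)\rho(X)+(n-H)(1-X)_+,\qquad\rho(x)=\int_0^1\frac{\Fb(x+u)}{\Fb(x)}\,du.$$
Since $\alpha\leq1$, we have $\rho(x)\geq\log2$ for all $x\geq0$, and $\rho(x)\geq1-1/(2x)$ for $x\geq1$. We first give two lower bounds for the mean of $\Theta$ on the event $\{1<J<n\}$, on which $H\geq1$.

\medskip\noindent\textbf{The bound $2$.} If $H\geq2$, then $\Theta\geq3\log2>2$. On $\{H=1\}$, the variable $X$ has the subprobability density $2\Fb(x)q(x)$. Here $q(x)=\alpha\E(S_{n-2}+x)^{-\alpha-1}$ is the density of $\xi-S_{n-2}$ on $(0,\infty)$, and it is decreasing. Hence
$$\E[\Theta-2;H=1]\geq4\int_0^\infty q\psi,\qquad\text{where}\quad\psi(x)=\int_0^1\Fb(x+u)\,du+(1-x)_+-\Fb(x).$$
For $x\leq1$ we have $\psi(x)\geq1-2x$, so $\int_0^y\psi\geq0$ for $y\leq1$. The same holds for $y\geq1$, because $\int_0^y(\Fb(x)-\Fb(x+u))\,dx\leq u$. As $q$ is decreasing, $\int q\psi\geq0$. Thus $\E[\Theta\mid1<J<n]\geq2$.

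\medskip\noindent\textbf{The bound $\frac{n+1}2\log2$.} The density of $\xi_1-\xi_2$ is symmetric and unimodal, because that of $\xi$ decreases on its support. By Wintner's theorem \cite[Chapter 1]{DJ}, convolutions of symmetric unimodal laws are symmetric and unimodal. Let $a\geq b\geq1$, and let $S'_b$ be an independent copy of $S_b$. Then $S_a-S_b'$ is a symmetric unimodal variable plus an independent nonnegative one. So its density at $z>0$ is at least its density at $-z$.

Conditioning on the value of $J$ multiplies the density of the difference of the two sums by a constant times the even function $\Fb(|z|)$. Hence, given $J$, a sum with at least as many terms as the other is the larger one with probability at least $1/2$. This gives $\E[H+1\mid J]\geq(n+1)/2$, and so $\E[\Theta\mid1<J<n]\geq\frac{n+1}2\log2$.

\medskip\noindent\textbf{The event $J\in\{1,n\}$.} Put $b_n=\max\{2,\frac{n+1}2\log2\}$ and $Z=\zeta_1+\dots+\zeta_{n-1}$. Then $n-1\leq Z\leq S_{n-1}\leq Z^\beta$, and $n-b_n-n/(2Z)>0$. On the present event $H=n-1$, so the two bounds above give
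\begin{equation}\label{e.sigma}
\sigma_n\geq b_n+2\E\big[\Fb(S_{n-1})(n\rho(S_{n-1})-b_n)\big]\geq b_n+\E\Big[\frac1Z\Big(2n-2b_n-\frac nZ\Big)\Big].
\end{equation}
This settles $n\geq7$. For $n=3$, integrating $uv/(u+v)$ and its square over the unit square gives $\E Z^{-1}=\frac23(1-\log2)$ and $\E Z^{-2}=\frac34-\log2$. Hence $\sigma_3\geq\frac{13}{12}+\frac53\log2>2.238$.

For $n=4,5,6$, put $j=n-1$ and $U=(\zeta_1\cdots\zeta_j)^{-1/2}$. By Cauchy--Schwarz,
$$\E Z^{-1}\geq\frac{(\E U)^2}{\E(U^2Z)}=\frac{(4/9)^j}{j2^{1-j}}=\frac{(8/9)^j}{2j}.$$
So \eqref{e.sigma} gives $\sigma_n\geq b_n+(2n-2b_n-n/j)(8/9)^j/(2j)$. This exceeds $2.31$, $2.43$ and $2.75$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.super}]
First let $b=2$, and put $h_n=f_n-(n-1)f_2$. We must show that $h_{n+1}>h_n$ for $n\geq3$. For $n\geq2$ we have $(n\gamma-1)f_2=-2+(n-1)\gamma f_2\geq-2+2\gamma$. So \eqref{e.rec} gives
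$$(n-\gamma)(h_{n+1}-h_n)=(1+\gamma)h_n+\sigma_n+(n\gamma-1)f_2\geq(1+\gamma)h_n+\sigma_n-2+2\gamma.$$
Since $h_2=0$, the case $n=2$ gives $h_3\geq-\eta$. If $n\geq3$ and $h_n\geq-\eta$, the right side is at least $\sigma_n-2-\eta>0$. The claim follows by induction.

For $a,b\geq3$, it suffices to show that $u_n=f_n/(n-1)$ is strictly increasing for $n\geq3$. Put $w_n=(1-n\gamma)u_n$. By \eqref{e.rec},
$$u_{n+1}-u_n=\frac{\sigma_n-w_n}{n(n-\gamma)}.$$
Since $1-(n+1)\gamma\leq(1-n\gamma)(1-\gamma/n)$, the same recursion gives
$$w_{n+1}\leq\max\Big\{0,\ \frac{(n^2-1)w_n+\sigma_n}{n^2}\Big\}.$$
Starting from $w_2\leq2$ and $\sigma_2\leq2$, and then using $\sigma_n\leq n+1$, we obtain
$$w_3\leq2,\quad w_4\leq\tfrac{20}9<2.23,\quad w_5\leq\tfrac{115}{48}<2.40,\quad w_6\leq2.54,\quad w_7<2.67.$$
From then on, the bound grows by at most $(n+1)/n^2<\frac12\log2$ at each step. By Lemma~\ref{l.sigma}, $w_n<\sigma_n$ for all $n\geq3$.
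\end{proof}

\section{General deterministic graphs}\label{s.determ}

\subsection{Delayed processes}

A \emph{delayed process} grows a cluster $A$, beginning with $\{s\}$. We may \emph{start} an edge of $\partial A$ at any time, and we may pause it. The edge \emph{fires} when its total running time reaches its weight, and its head then joins $A$. Any other started edge with the same head is \emph{cancelled}. Ties are processed in a fixed order.

If $\T_j$ is the time at which $|A|$ becomes $j$, then $T_j\leq\T_j$. Our choices will depend only on what has been observed so far, and no edge is started twice. So the weights, listed in the order of starting, form the beginning of an i.i.d.\ sequence.

\begin{lemma}\label{l.heads}
Let $(G,s)\in\GC_{d,k}$, and suppose that every cluster with at most $k-2$ vertices has at least $d$ neighbours. Then, for any weight distribution, there is a delayed process with $\T_k\stackrel d=T_k(\Sp_d)$.
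\end{lemma}

\begin{proof}
Keep exactly $d$ edges running, and replace each one as soon as it fires. While $|A|\leq k-2$, the hypothesis lets us keep their heads distinct, so that nothing is cancelled. When $|A|=k-1$, any replacement will do, and one exists by \eqref{e.cut}. Thus $\T_k=L(\xi_1,\dots,\xi_{k+d-2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.cycle}}

\noindent\textbf{The inequality.} We prove by induction on $k\geq2$ that $\E T_k\leq f_k$ on $\GC_{2,k}$. Together with Proposition~\ref{p.const}, this also proves part (2).

Suppose first that $s$ lies on no cycle. Assume that a cluster $A$ with $|A|<k$ has only one neighbour $w$. The first edge $e$ of a path from $s$ to $w$ is a bridge that separates them. So the component of $s$ in $G\setminus e$ lies in $A$, contrary to $\kappa\geq k$. Hence Lemma~\ref{l.heads} applies to $G$.

Otherwise $s$ lies in a maximal $2$-connected subgraph $B$, with $b\geq3$ vertices. Lemma~\ref{l.heads} applies to $B$ with $\min\{b,k\}$ in place of $k$, which settles the case $b\geq k$. If $b<k$, contract $B$ to a new root. By maximality, no outside vertex has two neighbours in $B$, so $G/B$ is simple. By \eqref{e.cut}, it belongs to $\GC_{2,k-b+1}$. Clearly $T_k(G)\leq T_b(B)+T_{k-b+1}(G/B)$. By induction and Proposition~\ref{p.super},
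\begin{equation}\label{e.strict}
\E T_k(G)\leq f_b+f_{k-b+1}<f_k.
\end{equation}

\medskip\noindent\textbf{The equality case.} If all vertices within distance $k-2$ have degree $2$, then every cluster with fewer than $k$ vertices is a path with exactly two boundary edges. The process up to $T_k$ is then the one on $\Sp_2$.

Conversely, suppose that $\E T_k=f_k$. By \eqref{e.strict}, Lemma~\ref{l.heads} was applied with the given $k$, to $G$ or to $B$, and $T_k(G)=\T_k$ almost surely. Suppose that $v$ is a nearest vertex to $s$ of degree other than $2$, at distance at most $k-2$. Applying \eqref{e.cut} to a shortest path to $v$ gives $\deg v\geq3$. Let $e_0$ be an edge started at time $0$ that is not on this path.

With positive probability, $e_0$ has weight above $3k$, the other started edges have weights in $(2,3)$, and the edges never started have weights below $2$. On this event $T_k=\T_k$ forces the $k-1$ fired edges to form a path from $s$, since otherwise the last vertex would be infected earlier. This path passes through $v$ before its last edge. As $e_0$ is not cancelled before the last step, it meets $v$ only if $v=s$. In either case, some edge at $v$ was never started. That edge either shortens the path or infects a further vertex before $\T_k$, a contradiction.\qed

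\subsection{Proof of Theorem~\ref{t.general}}

Fix $M$ with $p=\P(\xi\leq M)>0$, and note that $p<1$. Let $(G,s)\in\GC_{d,k}$. We use $d$ \emph{slots}, each of which can hold one started edge of $\partial A$. An edge leaves its slot when it fires or is cancelled. Until $|A|=k$, proceed as follows.
\begin{itemize}
\item If a slot is free, pause all edges and \emph{test} a new edge of $\partial A$, which exists by \eqref{e.cut}. That is, run it alone for at most time $M$. If it has not fired, put it in the free slot.
\item If all slots are full, run their $d$ edges together until one fires.
\end{itemize}
Let $\xi_1,\dots,\xi_\nu$ be the tested weights, and extend them to an i.i.d.\ sequence. Each new vertex needs at most $d$ tests. So $\nu\leq dk$, and the tests take total time at most $Mdk$.

Now count time only outside the tests. On this clock no slot is ever idle, and the $i$th tested edge holds a slot for some time $x_i\in[0,\xi_i]$. So the total time on this clock is $L(x_1,\dots,x_\nu)$. By Lemma~\ref{l.L},
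$$T_k(G)\leq Mdk+L(\xi_1,\dots,\xi_\nu).$$
In particular $\E T_k(G)\leq Mdk+\binom{dk}df_d<\infty$.

Put $n=\lceil k/p^2\rceil$, and let $\mathcal E$ be the event that at least $k$ of $\xi_1,\dots,\xi_n$ are at most $M$. Then $\P(\mathcal E^c)$ is exponentially small in $k$. Every tested weight that is at most $M$ adds a vertex, so $\nu\leq n$ on $\mathcal E$. Given which $\xi_i$ exceed $M$, the $\xi_i$ are independent, and each is stochastically dominated by $\xi$ conditioned on $\xi>M$. Applying Lemma~\ref{l.L} to this conditioned law gives
$$\E[L(\xi_1,\dots,\xi_{dk});\mathcal E^c]\leq\P(\mathcal E^c)\binom{dk}d\frac{f_d}{(1-p)^d}=o(1).$$
Hence, uniformly in $G$, and again by Lemma~\ref{l.L},
$$\E T_k(G)\leq Mdk+f_n+o(1)\leq Mdk+(p^{-2d}+o(1))f_k.$$
If the weights are truncated at $K$, the loads differ by at most $K$. So $f_k\geq k\E(\xi\wedge K)/d-K$ for every $K$, and $\E\xi=\infty$ gives $f_k/k\to\infty$. As $f_k\leq\E T_k(\Sp_d)$, letting $k\to\infty$ and then $M\to\infty$ proves the upper bound. The spider gives the lower bound.

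Finally, let $\Fb(t)\sim t^{-\alpha}$ and let $\xi'$ be $\pow(\alpha)$. For each $\varepsilon>0$ there is $K$ such that $(1+\varepsilon)\xi'+K$ stochastically dominates $\xi$, and $(1+\varepsilon)\xi+K$ dominates $\xi'$. The last claim now follows from Lemma~\ref{l.L} and Proposition~\ref{p.const}.\qed

\section{Higher connectivity}\label{s.higher}

In this section the weights are $\pow(\alpha)$ with $\alpha\in(1/d,1)$. Constants $c>0$ depend only on $\alpha$ and $d$, and may change from line to line.

\subsection{Preliminary lemmas}

Let $R_a$ have the law of $\xi-a$ given $\xi>a$. A \emph{leg of age $a$} is a point process with first point $R_a$ and i.i.d.\ further increments distributed as $\xi$. Let $V_m(a_1,\dots,a_d)$ be the mean of the $m$th point in the union of $d$ independent legs with these ages, and put $V_0=0$. It is finite, since $(a\vee1)\xi$ dominates $R_a$. Also $V_{k-1}(0,\dots,0)=\E T_k(\Sp_d)$. For $\mathbf b=(b_2,\dots,b_d)$, put
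$$\Delta_m(a,\mathbf b)=V_m(a,\mathbf b)-V_m(0,\mathbf b).$$

\begin{lemma}\label{l.age}
The following hold.
\begin{itemize}
\item[(a)] $\Delta_m(a,\mathbf b)\geq-1$ always.
\item[(b)] $\Delta_m(1,\mathbf b)\leq-c$ for all large $m$, uniformly in $\mathbf b$.
\item[(c)] $\Delta_m(a,\mathbf b)\to\infty$ as $m\to\infty$, uniformly in $a\geq2$ and $\mathbf b$.
\item[(d)] For fixed $m\geq1$ and $b_2=0$, $\Delta_m(a,\mathbf b)\to\infty$ as $a_*=\min\{a,b_3,\dots,b_d\}\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi(r)$ be the probability that the $m$th point belongs to leg $1$, when the first point of that leg is at $r$. As a function of $r$, the $m$th point has slope $1$ when it belongs to leg $1$, and slope $0$ otherwise. Hence
$$\Delta_m(a,\mathbf b)=\int_0^\infty\phi(r)g_a(r)\,dr,\qquad g_a(r)=\P(R_a>r)-\Fb(r).$$
We have $g_a\geq g_1$, and $g_1(r)=\Fb(r+1)-\Fb(r)$ is negative with integral $-1$. This proves (a).

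We claim that $\phi(r)\geq c$ for $r\leq m^\beta$ and large $m$, uniformly in $\mathbf b$. Measure time in units of $m^\beta$, and condition on the first points $r_2,\dots,r_d$ of the other legs. Some interval $I=(j,j+1)$ with $2\leq j\leq2d+1$ misses every $[r_i,r_i+1]$. By the stable limit theorem, each of the following independent events has probability at least $c$.
\begin{itemize}
\item On leg $i\geq2$, one of the first $m/(4d)$ increments exceeds $2d+2$, and those before it sum to at most $1$.
\item The points of leg $1$ numbered $\lceil m/2\rceil,\dots,m$ all lie in $I$.
\end{itemize}
On their intersection, fewer than $m$ points precede $I$, at least $m$ precede its right end, and only leg $1$ visits $I$. This proves the claim, and (b) follows.

For $a\geq2$ we have $\P(R_a>r)=(1+r/a)^{-\alpha}$, so $g_a(r)\geq cr^{-\alpha}$ for $r\geq4$. The claim then gives $\Delta_m\geq-1+c\int_4^{m^\beta}r^{-\alpha}dr$, which proves (c).

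For (d), let $4\leq r\leq a_*$. Then $g_a(r)\geq2^{-\alpha}-4^{-\alpha}$. Consider the event that the first $m-1$ increments of leg $1$ are below $2$, and no other leg has a point before $r+2m$. It shows that $\phi(r)\geq c_mr^{-\alpha}$, for some $c_m>0$ independent of the ages. Integrating over $[4,a_*]$ proves (d).
\end{proof}

\begin{lemma}\label{l.apart}
Fix $a>0$, and take $d$ independent legs of age $0$. The probability that two different legs have points within distance $a$ of the $n$th point of the union tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The density of $S_j$ is $O(j^{-\beta})$. Indeed, given all the order statistics but the largest, the largest has density at most $1/y$, where $y$ is the second largest, and $\E(1/y)=O(j^{-\beta})$.

By symmetry, we may suppose that the $n$th point is the $j$th point $S_j$ of leg $1$, and that it is within $a$ of the $i$th point $t_i$ of leg $2$. Condition on legs $2,\dots,d$, and let $\nu_i$ count their points up to time $t_i$. Increments are at least $1$, so $|j+\nu_i-n|\leq d(a+1)$. As $\nu_i$ is strictly increasing, each $j$ is compatible with boundedly many $i$. The indices $j\geq j_0$ therefore contribute $O(\sum_{j\geq j_0}j^{-\beta})$, uniformly in $n$. The indices $j<j_0$ contribute $o(1)$, since the $n$th point is at least $n/d$. Let $n\to\infty$ and then $j_0\to\infty$.
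\end{proof}

\subsection{Proof of Theorem~\ref{t.spider}}

\noindent{\bf (1)} By Proposition~\ref{p.const}, only the first inequality remains. Let $k$ be large and $(G,s)\in\GC_{d,k}$. Call the root \emph{regular} if it has degree $d$, and any other vertex \emph{regular} if it has degree $2$.

\medskip\noindent\textbf{Graphs that begin like a spider.} Suppose that all vertices within distance $3k/4$ of $s$ are regular. Follow each edge at $s$ through regular vertices. The resulting \emph{thread} either ends at an irregular vertex after more than $3k/4$ steps, or returns to $s$. In the second case it is a cycle with at least $k$ vertices, by \eqref{e.cut}.

Let $A$ be a cluster with $|A|\leq k-2$. Every thread has at least two interior vertices outside $A$, with at most one exception, which is not a cycle. So at least $d-1$ neighbours of $A$ meet exactly one edge of $\partial A$ each. By \eqref{e.cut}, $A$ has at least $d$ neighbours, and Lemma~\ref{l.heads} applies.

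From now on, we assume that some irregular vertex lies within distance $3k/4$ of $s$.

\medskip\noindent\textbf{A process with a head start.} Keep $d$ edges running in $d$ slots, and replace fired and cancelled edges at once. Each slot draws its weights from its own i.i.d.\ sequence. The \emph{age} of an edge is its running time.

A cluster of regular vertices has at most $d$ boundary edges, with equality only if it induces a tree. So, by \eqref{e.cut}, until the first irregular vertex $v$ joins $A$, all of $\partial A$ is running and nothing is cancelled before the last step. We allow $v=s$.

Suppose that $v$ is among the first $9k/10$ vertices and joins without a cancellation. By \eqref{e.cut}, we then have $|\partial A|>d$. So we can start an edge $e$ at $v$ and leave another edge $e'\in\partial A$ at $v$ unstarted. If $e$ fires next and cancels nothing, we replace it by $e'$, and give $e'$ the initial age $1$. Call this event $\mathcal H$. The inequality $T_k\leq\T_k$ still holds, since $v$ joined at least one time unit earlier. The head start reveals nothing, since all weights exceed $1$.

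\medskip\noindent\textbf{The effect of cancellations.} Label each step by the number $m$ of vertices still to be added after it. Given the past, the remaining times of the running edges are independent, with the laws $R_a$ given by their ages. So the current time plus $V_{k-|A|}(\text{ages})$ would be a martingale if only the age in the slot that fired were reset. Let $D_m$ be the further change in $V_m$ caused by resetting the ages of the edges cancelled at step $m$. Using Lemma~\ref{l.age}(b) for the head start, we obtain
\begin{equation}\label{e.account}
\E\T_k\leq\E T_k(\Sp_d)+\E\sum_{m\geq1}D_m-c\,\P(\mathcal H).
\end{equation}

Let $N_m$ be the event of a cancellation at step $m$. By Lemma~\ref{l.age}(a), $D_m\leq d\,\mathbf 1_{N_m}$. Increasing the argument by $2$ reduces $\Fb$ by a factor of at most $3$, and the density of $\xi$ by a factor of at most $9$. Hence, given the past and the identity of the next edge to fire, the step lasts at least $2$ with probability at least $3^{-d-1}$. In that case every cancelled edge has age at least $2$. By Lemma~\ref{l.age}(c), for each $K\geq0$ there is thus $m(K)$ such that
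\begin{equation}\label{e.cancel}
\E[D_m\mid\text{past}]\leq-K\,\P(N_m\mid\text{past})\qquad\text{for }m\geq m(K).
\end{equation}

Put $m_0=m(0)$ and $m_1=m(dm_0+1)$. Let $\mu$ be the label of the first cancellation, with $\mu=0$ if there is none. By \eqref{e.cancel}, the later steps contribute at most $dm_0$ in conditional expectation. Therefore
$$\E\sum_{m\geq1}D_m\leq\E[D_\mu+dm_0;\ \mu\geq1].$$
By \eqref{e.cancel} again, the event $\mathcal C=\{\mu\geq m_1\}$ contributes at most $-\P(\mathcal C)$.

Now suppose $1\leq\mu<m_1$. By Lemma~\ref{l.age}(a) and (d), there is $a=a(\alpha,d)$ such that $D_\mu+dm_0\leq0$, unless an edge other than the fired one has age below $a$. Up to the first cancellation, the firing times are those on $\Sp_d$, each moved by at most $1$. So for large $k$ the exception implies the event of Lemma~\ref{l.apart}, with $a+2$ in place of $a$, for some $n\in[k-m_1,k]$. This has probability $o(1)$, and $D_\mu\leq d$ always. Thus \eqref{e.account} gives, uniformly in $G$,
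\begin{equation}\label{e.final}
\E T_k(G)\leq\E T_k(\Sp_d)-c\,\P(\mathcal C\cup\mathcal H)+o(1).
\end{equation}

\medskip\noindent\textbf{Conclusion.} A path of length at most $3k/4$ leads from $s$ through regular vertices to an irregular one. If it is nontrivial, suppose that it begins in slot $1$. With probability at least $c$, the first $k$ weights of slot $1$ sum to at most $k^\beta$, and each other slot has a weight above $k^\beta$ among its first $k/(10d)$. Hence $v$ is among the first $9k/10$ vertices with probability at least $c$.

If $v$ joins this early with a cancellation, then $\mathcal C$ occurs. Otherwise, given the past, $e$ fires next with probability at least $3^{1-d}\,\P(\xi\leq2)$, and then $\mathcal C$ or $\mathcal H$ occurs. So $\P(\mathcal C\cup\mathcal H)\geq c$, and \eqref{e.final} proves part (1).

\medskip\noindent{\bf (2)} Choose $t\in(2,3)$ close to $3$, and $x<1$, such that
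$$\P(\xi\leq3)<x<\P(\xi\leq t)+\P(S_2\leq t).$$
Put $k=\lfloor xd\rfloor$. Form $G$ by joining $s$ to a vertex $w$ by $d$ internally disjoint paths of length $2$, and attaching $d$ paths of length $d$ to $w$. There are $d$ edge-disjoint paths from $s$ to vertices at distance $d+2$, so \eqref{e.cut} holds.

Before time $3$, only $s$, $w$ and the neighbours of $s$ whose edge to $s$ has weight below $3$ can be infected. By the law of large numbers, $T_k(G)\geq3$ and $T_k(\Sp_d)\leq t$ with probability tending to $1$ as $d\to\infty$. The edges at the root alone give $\P(T_k(\Sp_d)>y)\leq2^dy^{-\alpha(1-x)d}$, so these variables are uniformly integrable for large $d$. Hence $\limsup_d\E T_k(\Sp_d)\leq t<3\leq\liminf_d\E T_k(G)$.\qed

\begin{thebibliography}{LWZ81}

\bibitem[CD81]{CD} J.~T. Cox and R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981), 583--603.

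\bibitem[DJ88]{DJ} S.~Dharmadhikari and K.~Joag-Dev. \emph{Unimodality, Convexity, and Applications}. Academic Press, 1988.

\bibitem[DK26]{DK} P.~S. Dey and D.~Kim. First-passage percolation on spread-out line graphs: microscopic regime. arXiv:2607.28865.

\bibitem[Fel71]{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem[FL23]{FL} G.~Fibich and T.~Levin. Universal bounds for spreading on networks. arXiv:2312.05450.

\bibitem[Gra66]{Graham} R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Tech. J.} 45 (1966), 1563--1581.

\bibitem[KW55]{KW} J.~Kiefer and J.~Wolfowitz. On the theory of queues with many servers. \emph{Trans. Amer. Math. Soc.} 78 (1955), 1--18.

\bibitem[LWZ81]{LWZ} R.~LePage, M.~Woodroofe and J.~Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9 (1981), 624--632.

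\bibitem[MP18]{MP} A.~Medvedev and G.~Pete. Speeding up non-Markovian first-passage percolation with a few extra edges. \emph{Adv. in Appl. Probab.} 50 (2018), 858--886. arXiv:1708.09652.

\end{thebibliography}

\end{document}
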